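# Private Stable Matching with Logarithmic Capacities through Local Decoding

Claude

*Autonomous unpublished manuscript*

## Abstract

A stable matching assigns students to schools so that no student and school would both gain by pairing up. We study how to announce such an assignment when each student's preferences and scores are sensitive. A curator publishes one differentially private admission cutoff per school, and each student privately takes her favorite school among those that admit her. For unrestricted preferences over $m$ schools, the best previous guarantee, due to Kannan, Morgenstern, Roth, and Wu (2015), needs capacities growing as $\sqrt m$. We remove this polynomial dependence.

Let $J$ be the length of a school's priority list. Under $(\varepsilon,\delta)$-privacy, our assignment is always exactly stable after each capacity is reduced by at most $O(\log(1/\delta)\log(mJ/\delta)/\varepsilon)$. Under pure $\varepsilon$-privacy, capacity $O(\log(mJ/\rho)/(\alpha^2\varepsilon))$ limits the reduction to an $\alpha$ fraction with probability $1-\rho$. The first bound is optimal up to one logarithmic factor. The second is optimal for cutoff mechanisms when $\alpha$ is fixed. The proof reorders deferred acceptance, separately for each student, so that she influences at most one positive threshold test. We also extend the first bound to many-to-many markets.

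## 1 Introduction

A school-choice market has $n$ students and $m$ schools. Each school has a capacity and a priority order, and each student ranks the schools she would attend. Deferred acceptance finds a stable matching (Gale and Shapley, 1962). Its outcome can disclose a student's record to others, because her application may displace a second student, who displaces a third.

Kannan, Morgenstern, Roth, and Wu (2015) showed that differential privacy is possible if schools may leave some seats empty. Their allowance per school is $\sqrt k/\varepsilon$ times logarithmic factors, where $k$ bounds the length of a preference list. For unrestricted lists this is $\sqrt m/\varepsilon$, so their guarantee is empty when schools are small relative to $\sqrt m$. This leaves the following question: *can a private mechanism be approximately stable for all preferences when capacities are only polylogarithmic in the size of the market?* We answer it affirmatively.

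**Public cutoffs, private choices.** School $j$ has a public list of offers $(j,1),\dots,(j,J)$ in decreasing priority. A *cutoff vector* $u\in\{0,\dots,J\}^m$ makes the offers in
$$A(u)=\{(j,t):t\le u_j\}$$
available. Student $i$ privately ranks a set $N_i$ of offers and takes her favorite element of $N_i\cap A(u)$, if there is one. The vector $u$ is the entire public output.

**What should the cutoffs guarantee?** No school should exceed its capacity, and a school that withholds any offer should be nearly full. A student can then envy only a nearly full school, and everyone admitted there has higher priority than she does.

**Main result and how it is obtained.** We start from the design of Dinitz, Li, Liu, and Zhou (2025) for edge-private matching kernels. There, a vertex scans nested public candidate sets in unit steps, tests a private count against a noisy threshold, and releases a stopping index. Selections are decoded locally, and each omission is justified by a nearly full vertex. Cutoffs are stopping indices of this kind.

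Their privacy argument uses the fact that an edge affects only two vertices. A student, in contrast, may hold an offer from every school in turn, and each school may stop and restart many times. Our main step handles this difficulty. We attach the noise to list positions, which makes the final cutoffs independent of the order in which schools move. To protect a given student, the proof chooses an order in which her current school is tested last. The first positive test that involves her then ends the whole computation, so nothing is composed across schools.

| Result | Privacy | Capacity sufficient for at most an $\alpha$ fraction of empty seats |
|---|---|---|
| Kannan et al. (2015) | $(\varepsilon,\delta)$ | $\sqrt m\cdot\mathrm{polylog}/(\alpha\varepsilon)$ |
| Theorem 3(a) | $(\varepsilon,\delta)$ | $O(\log(1/\delta)\log(mJ/\delta)/(\alpha\varepsilon))$ |
| Theorem 3(b) | pure $\varepsilon$ | $O(\log(mJ/\rho)/(\alpha^2\varepsilon))$ |

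**Are empty seats necessary?** Section 4 shows that a logarithmic allowance is needed even when assignments are delivered secretly and no cutoffs are published. Section 5 treats students who take several seats.

### 1.1 Related work

The closest result is that of Kannan et al. (2015, Theorem 7), who run school-proposing deferred acceptance with private counters. We use their notions of privacy, approximate stability, and school dominance. We know of no later improvement to their capacity bound. Joint privacy is due to Kearns et al. (2014), and decoding from a public signal is the billboard model of Hsu et al. (2016). Secure computation of stable matchings (Doerner et al., 2016) hides the execution but does not limit what the outcome reveals. Fahrenkrog-Petersen et al. (2026) study privacy attacks on stable marriage.

Several of our ingredients are known.

- Order independence of deferred acceptance goes back to McVitie and Wilson (1971). Dubins and Freedman (1981) exploit it by holding back one participant. For the fixed-point and cutoff views, see Hatfield and Milgrom (2005) and Azevedo and Leshno (2016).
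- Bounding privacy loss by an accumulated stopping probability comes from Gupta et al. (2010). Kaplan et al. (2021) and Cohen and Lyu (2023) charge individuals for the positive tests they influence. Under a fixed schedule, a student can influence positive tests at all $m$ schools, so these results do not directly remove the dependence on $m$.
- Ghazi et al. (2024) convert one-sided privacy to pure privacy by subsampling. We use their conversion.
- Gumbel noise has been used in threshold tests before, for example by Durfee (2023).

The new parts are the student-dependent schedule (Proposition 5), a sampling argument that avoids a union bound over cutoff vectors (Lemma 7), and the counting argument in Appendix D.

## 2 Model, Notation, and Main Guarantee

The numbers $n,m,J$, the integer capacities $C_j\ge1$, and the addressee of each offer are public. The *record* of student $i$ is a strict ranking of a set $N_i$ of offers addressed to her, with at most one offer per school. It may be empty. A *market* is a list of $n$ records.

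If priorities are public, each school lists the students and $J=n$. If priorities come from private scores in $\{0,\dots,Q\}$, each school lists all (score, student) pairs by decreasing score, breaking ties by identifier. Then $J=n(Q+1)$, and $N_i$ contains only offers carrying the true scores of student $i$. In this case the record protects both scores and preferences.

Throughout, $0<\varepsilon\le1$ and logarithms are natural. Vectors are compared coordinatewise. The *load* $D_j(u)$ is the number of students who choose school $j$ at $u$. A student who chooses $j$ still does so when offers from other schools are withdrawn. Hence
$$v\le u,\quad v_j=u_j\quad\Longrightarrow\quad D_j(v)\ge D_j(u),\tag{1}$$
and the same holds for each student's own contribution to the load.

**Definition 1 (Privacy).** Two markets are neighbors if they differ in one record. A mechanism $M$ is $(\varepsilon,\delta)$-differentially private (DP) if
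$$\Pr[M(X)\in S]\le e^\varepsilon\Pr[M(X')\in S]+\delta$$
for all neighbors $X,X'$ and output sets $S$. It is *pure* if $\delta=0$. An assignment mechanism is *jointly* private if, for every $i$, the assignments of the students other than $i$ satisfy this inequality when record $i$ changes.

**Definition 2 (Stability and dominance).** A cutoff vector $u$ is *stable with allowances* $\Delta_j$ if every school satisfies
$$D_j(u)\le C_j,\qquad u_j<J\ \Longrightarrow\ D_j(u)\ge C_j-\Delta_j .$$
Let $\mu^\circ$ be the school-optimal stable matching. A matching $\mu$ is *school-dominant* if each school $j$ ranks every student in $\mu(j)\setminus\mu^\circ(j)$ above every student in $\mu^\circ(j)\setminus\mu(j)$.

The matching decoded from such a vector is exactly stable once each school with $u_j<J$ has its capacity lowered to $D_j(u)$. Allowances $\Delta_j\le\alpha C_j$ give the $\alpha$-approximate stability of Kannan et al.

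**Theorem 3 (Private stable cutoffs).** *Let $0<\delta<1$, $0<\rho<1/4$, and $0<\alpha\le1$. The following hold for arbitrary preferences and priorities.*

*(a) An $(\varepsilon,\delta)$-DP mechanism always outputs cutoffs that are school-dominant and stable with allowance*
$$\Delta=\frac6\varepsilon\,\log\frac{10}\delta\,\log\frac{20mJ}\delta .$$

*(b) Let $L=\log(4m(J+1)/\rho)$. A pure $\varepsilon$-DP mechanism outputs cutoffs that, with probability at least $1-\rho$, are school-dominant and stable with allowances*
$$\Delta_j=6\sqrt{C_jL/\varepsilon}+16L/\varepsilon .$$
*In particular, $\Delta_j\le\alpha C_j$ whenever $C_j\ge64L/(\alpha^2\varepsilon)$.*

*Each mechanism makes at most $mJ$ deferred-acceptance steps.*

**What is released?** A trusted curator runs the mechanism and publishes the final cutoffs. Intermediate cutoffs are not released. The choices of all students other than $i$ are a function of the cutoffs and their own records, so the assignment is jointly private. Private cutoffs also make truthful reporting an $(\varepsilon+\delta)$-approximately dominant strategy for students with utilities in $[0,1]$ (Kannan et al., 2015).

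## 3 Noisy Thresholds and the Cutoff Construction

### 3.1 Advancing a public cutoff using a private load

A *cell* is a pair $(j,t)$ with $0\le t<J$. Each cell has a threshold $\theta_{j,t}$. School $j$ *rests* at $u$ if $u_j=J$ or $D_j(u)\ge\theta_{j,u_j}$. A vector is *resting* if all schools rest at it.

**Algorithm 1: deferred acceptance with thresholds.**

1. Set $u=0$.
2. While some school $j$ does not rest at $u$, *advance* it by setting $u_j\leftarrow u_j+1$.
3. Output $U=u$.

A school that is tested again at the same position uses the same threshold. This is what makes the next lemma true.

**Lemma 4 (Order independence).** *Fix thresholds in $[-\infty,\infty]$ and any real-valued loads satisfying (1). Every order of advances gives the same output $U$, and $U\le v$ for every resting $v$. For the loads of a market,*
$$U_j<J\Rightarrow D_j(U)\ge\min_t\theta_{j,t},\qquad U_j>0\Rightarrow D_j(U)<1+\max_t\theta_{j,t}.\tag{2}$$

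*Proof.* Let $v$ be resting and suppose the current vector satisfies $u\le v$. If $u_j=v_j$, then $j$ rests at $u$ by (1) and is not advanced. Thus $u\le v$ throughout. The run ends at a resting vector after at most $mJ$ advances, and that vector must be the least one.

The first part of (2) holds because $U$ is resting. For the second, the load of $j$ was below a threshold just before its last advance. That advance added at most one student, and by (1) later advances add none. ∎

Given public centers $\tau_j$ and a rate $a>0$, draw independent standard exponential variables $Z_{j,t}$ and set
$$\theta_{j,t}=\tau_j+\frac{\log Z_{j,t}}a .\tag{3}$$
Writing $\lambda_j(x)=e^{a(x-\tau_j)}$, we have, for $y>0$,
$$\Pr[\theta_{j,t}>x]=e^{-\lambda_j(x)},\qquad \Pr\big[|\theta_{j,t}-\tau_j|>y/a\big]\le2e^{-y}.\tag{4}$$

### 3.2 Testing one student's school last

**Proposition 5 (Effect of one student).** *Use the thresholds (3) with $0<a\le1$. Let $P$ be the law of $U$ on a market in which record $i$ is empty. Let $P'$ be its law when that record is replaced by an arbitrary record $x$. For every set $S$ and every $0<\beta<1$,*
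$$P'(S)\le e^aP(S),\qquad P(S)\le e^{2a\log(1/\beta)}P'(S)+\beta .\tag{5}$$

*Proof.* Let $D$ denote the loads without the student. Let $k(u)$ be the school, if any, that record $x$ chooses at $u$. The second market adds one to the load of $k(u)$ and changes no other load.

*The schedule.* By Lemma 4 we may run both markets in the following order, which depends on $x$. At vector $u$, test the schools $j\ne k(u)$ with $u_j<J$ in index order. Call these tests *ordinary*. Advance the first school that does not rest, and start again.

If all these schools rest, and $k(u)$ does not exist or has exhausted its list, halt. Otherwise test $k(u)$, and call this test *critical*. If $k(u)$ rests, halt. If it does not, advance it and start again.

*A critical test is the only test of its cell.* After a critical test, the run halts or leaves the cell, so the cell is never tested later. Suppose a critical test of school $k$ at $u$ was preceded by a test of the same cell at $v$. Then $v\le u$ and $v_k=u_k$. Since $x$ chooses $k$ at $u$, it also chooses $k$ at $v$. The earlier test was therefore critical, and the cell could not have been tested again.

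*Likelihoods.* Fix a complete sequence $\sigma$ of test outcomes. It determines the vectors visited, the cells tested, and the output, identically in the two markets. The event that the run follows $\sigma$ is an intersection of constraints on single thresholds, so its probability factors over cells. Cells with ordinary tests contribute the same total factor $W(\sigma)$ in both markets.

Give a critical test of $k$ at $u$ the weight $\lambda_k(D_k(u))$. Adding the student multiplies this weight by $e^a$. Let $H(\sigma)$ be the total weight of the critical tests that cause an advance. If the run halts at a critical test of weight $\lambda$, then (4) gives
$$P(\sigma)=We^{-H}\big(1-e^{-\lambda}\big),\qquad P'(\sigma)=We^{-e^aH}\big(1-e^{-e^a\lambda}\big).$$
Otherwise the last factors are absent. The function $1-e^{-\lambda}$ is increasing, concave, and zero at zero, so the ratio of the last factors lies in $[1,e^a]$. Hence
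$$e^{-(e^a-1)H(\sigma)}P(\sigma)\le P'(\sigma)\le e^aP(\sigma).\tag{6}$$
Summing the upper bound proves the first claim.

*The tail of $H$.* In the market without the student, start a process at $1$. At a critical test of weight $\lambda$, multiply it by $e^\lambda$ if the school advances and by $0$ otherwise. The threshold has not been examined before, so the advance has conditional probability $e^{-\lambda}$. The process is therefore a nonnegative martingale, and its maximum is $e^H$. The maximal inequality gives $P(H>\log(1/\beta))\le\beta$.

Sum the lower bound in (6) over the sequences with $H\le\log(1/\beta)$ and output in $S$. Since $e^a-1\le2a$, the second claim follows. ∎

The schedule is used only in the proof. The mechanism may use any order, since all orders produce the same output.

### 3.3 Turning resting vectors into the stability guarantee

With $\theta_{j,t}=C_j$, Algorithm 1 is school-proposing deferred acceptance. Its output $u^\circ$ decodes to $\mu^\circ$ (Roth and Sotomayor, 1990), and $D_j(u^\circ)=C_j$ whenever $u^\circ_j<J$. Appendix A proves two elementary comparisons.

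**Lemma 6 (Comparing cutoffs).** *(i) If $u\le u^\circ$, the matching decoded from $u$ is school-dominant. (ii) If $D_j(v)<D_j(u)$ for every $j$ with $u_j<J$, then $v\le u$.*

*Proof of Theorem 3(a).* Set
$$\beta=\frac\delta{10},\qquad a=\frac{\varepsilon}{3\log(1/\beta)},\qquad h=\frac{\log(2mJ/\beta)}a,\qquad \tau_j=C_j-h.\tag{7}$$
Then $2h=\Delta$. Draw thresholds by (3), clip each to $[C_j-2h,\,C_j]$, and run Algorithm 1.

Loads are integers, and $U_j=0$ gives load zero. Thus (2) gives stability with allowance $2h$ on every run. Since no threshold exceeds $C_j$, the vector $u^\circ$ is resting. Hence $U\le u^\circ$, and Lemma 6(i) gives dominance.

For privacy, first omit the clipping. Let $P'$ and $P''$ be the output laws for two versions of record $i$, and let $P$ be the law for the empty record. We have $a\le\varepsilon/3$ and $2a\log(1/\beta)=2\varepsilon/3$. Proposition 5 gives
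$$P'(S)\le e^aP(S)\le e^\varepsilon P''(S)+e\beta .$$
By (4), clipping changes some threshold with probability at most $\beta$. It therefore moves each output law by at most $\beta$ in total variation. The final additive term is at most $(e+1+e^\varepsilon)\beta\le\delta$. ∎

### 3.4 Sampling students for pure privacy

For part (b), include each student independently with probability $q=\varepsilon/4$. Run Algorithm 1 on the sampled loads $\widehat D_j$, with rate $a=1$ and centers slightly below $qC_j$. All students, sampled or not, decode from the resulting cutoffs. Pure privacy follows from the first inequality in (5).

The difficulty is accuracy, because the cutoffs depend on the sample. A union bound over all $(J+1)^m$ vectors would require capacities linear in $m$. The next lemma reduces the number of events to $m(J+1)$.

For a school $j$ and $0\le t\le J$, define a *frozen run* on the sample. It starts with $u_j=t$ and all other coordinates zero, and it advances only schools other than $j$ until they all rest. Let $F^{j,t}$ be its final vector.

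**Lemma 7 (Freezing one school).** *Fix the thresholds. For every sample and every $j$, we have $U=F^{j,U_j}$. For fixed $j$ and $t$, conditional on $F^{j,t}$, the sampled load $\widehat D_j(F^{j,t})$ has distribution $\mathrm{Bin}(D_j(F^{j,t}),q)$.*

*Proof.* Let $F=F^{j,U_j}$. The induction in Lemma 4 gives $F\le U$. Since $F_j=U_j$, school $j$ rests at $F$ by (1). Thus $F$ is resting, and $U\le F$.

For the second claim, reveal a student's sampling bit only when her record first chooses a school other than $j$. The frozen run never tests $j$, so it depends only on revealed bits. Given its history, the unrevealed bits are still independent with mean $q$. A student who chooses $j$ at $F^{j,t}$ chose $j$ at every earlier vector, because $u_j$ never changed. Her bit is therefore unrevealed. ∎

Appendix B completes the proof of Theorem 3(b).

## 4 Why Some Seats Must Stay Empty

The lower bounds hold even when all schools have capacity $C$ and publicly rank the students in the order $1,\dots,n$. Call a matching *$\Delta$-stable* if it respects capacities and acceptability, and no student prefers to her assignment a school that has a lower-priority student or more than $\Delta$ empty seats. Cutoffs with allowance $\Delta$ decode to such a matching.

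**Theorem 8 (Lower bounds).** *Let $0\le\Delta<C$ be integers, $0\le\rho<1/4$, and $\rho+\delta>0$.*

*(i) Suppose $n\ge mC+\Delta+1$ and an $(\varepsilon,\delta)$-jointly private mechanism outputs a $\Delta$-stable matching with probability at least $1-\rho$ on every market. Then*
$$\Delta+1\ge\frac1\varepsilon\log\frac{1-\rho}{\rho/m+\delta/\varepsilon}.$$

*(ii) Suppose $n\ge C+1$ and a pure $\varepsilon$-DP mechanism outputs cutoffs that are stable with allowance $\Delta$ with probability at least $1-\rho$ on every market. Then*
$$C+1\ge\frac1\varepsilon\log\frac{(1-\rho)\,m\lfloor n/(C+1)\rfloor}{\rho}.$$

For $\rho=0$ and $\delta\le\varepsilon^2$, part (i) gives $\Delta+1\ge\log(1/\delta)/(2\varepsilon)$. For $\delta\le1/2$, Theorem 3(a) exceeds this by a factor $O(\log(mJ/\delta))$.

For $n\ge(C+1)^2$, part (ii) gives $C=\Omega(\log(mn/\rho)/\varepsilon)$. With $J=n$ and fixed $\alpha<1$, this matches Theorem 3(b) up to a constant. Appendix C has both proofs.

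## 5 Students Who Take Several Seats

In course allocation, a student may accept up to $r$ offers. Her record is now a strict preference over subsets of $N_i$. At $u$, she takes her favorite subset $\mathrm{Ch}_i(N_i\cap A(u))$. We assume that $|\mathrm{Ch}_i(B)|\le r$ for all $B$, and that her choices are *substitutable*:
$$o\in B\subseteq B',\quad o\in\mathrm{Ch}_i(B')\quad\Longrightarrow\quad o\in\mathrm{Ch}_i(B).$$
Taking the top $r$ available offers is one example. Substitutability gives (1), and Lemma 4 holds unchanged. Stable cutoffs now decode to an assignment that is pairwise stable for the reduced capacities.

**Theorem 9 (Many-to-many markets).** *For such records, an $(\varepsilon,\delta)$-DP mechanism always outputs cutoffs that are stable with allowance*
$$\frac{6r}\varepsilon\,\log\frac{10}\delta\,\log\frac{20mJ}\delta .$$

The bound depends on how many offers a student can hold at once, and not on how many she ranks. The schedule of Section 3.2 no longer applies, since her $r$ schools cannot all be tested last. Appendix D instead raises her weight continuously from zero to one and counts the places where she could stop the run.

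## 6 Discussion

**What students receive.** Every stable matching for given capacities is decoded from a cutoff vector $v$. Put $v_j=J$ at an unfilled school, and put the cutoff at the last accepted offer otherwise (zero if there is none). Apply this to the student-optimal matching for capacities $C_j-\lfloor\Delta_j\rfloor-1$, assumed nonnegative. When $U$ is stable with allowances $\Delta_j$, Lemma 6(ii) gives $v\le U$. Every student therefore does at least as well under Theorem 3 as in that matching.

**Privacy costs more than truthfulness.** Kannan et al. used privacy to obtain approximately truthful, school-dominant matchings. That goal alone needs only one empty seat per school. Student-proposing deferred acceptance with capacities $C_j-1$ is strategyproof for students (Dubins and Freedman, 1981), and Lemma 6 shows that its outcome is school-dominant. Theorem 8 shows that privacy requires a larger allowance.

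**Open directions.** We have not removed the last logarithmic factor in Theorem 3(a). Under pure privacy, the sufficient capacity grows as $1/\alpha^2$, while Theorem 8(i) gives only $1/\alpha$. We also do not know whether the factor $r$ in Theorem 9 can be reduced to $\sqrt r$.

## A Combinatorial Facts

*Proof of Lemma 6.* (i) Suppose a student takes offer $(j,t)$ at $u^\circ$ and $t\le u_j$. Since $A(u)\subseteq A(u^\circ)$, she takes the same offer at $u$. Thus every student in $\mu^\circ(j)\setminus\mu(j)$ has position greater than $u_j$. Every student in $\mu(j)$ has position at most $u_j$.

(ii) Let $T=\{j:v_j>u_j\}$, and consider a student who chooses a school in $T$ at $u$. Her offer is still available at $v$. Any offer she prefers was unavailable at $u$, so if it is available at $v$ it comes from $T$. She therefore chooses a school in $T$ at $v$, and
$$\sum_{j\in T}D_j(v)\ge\sum_{j\in T}D_j(u).$$
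Every $j\in T$ has $u_j<J$, so the hypothesis forces $T=\varnothing$. ∎

## B Complete Analysis under Pure Privacy

*Proof of Theorem 3(b).* Use the thresholds (3), without clipping, and set
$$q=\varepsilon/4,\qquad a=1,\qquad s_j=\sqrt{2qC_jL},\qquad \tau_j=qC_j-s_j-2L .$$

**Privacy.** Fix the sampling bits of all students other than $i$, and let $P$ be the output law when $i$ is not sampled. Whatever her record is, (5) shows that averaging over her bit gives each set $S$ a probability between $(1-q)P(S)$ and $(1-q+qe)P(S)$. The ratio for two records is at most
$$1+\frac{qe}{1-q}\le1+\varepsilon\le e^\varepsilon .$$
Averaging over the other bits preserves this bound.

**The accuracy event.** A binomial variable $Y$ with mean $\mu$ satisfies
$$\mu-\sqrt{2\mu L}\le Y\le\mu+\sqrt{2\mu L}+L\tag{8}$$
except with probability $2e^{-L}$, by the Chernoff bounds. By Lemma 7, we may apply this to $\widehat D_j(F^{j,t})$ for each of the $m(J+1)$ pairs $(j,t)$. Also require $|\theta_{j,t}-\tau_j|\le L$ in all $mJ$ cells. The total failure probability is at most $4m(J+1)e^{-L}=\rho$.

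On the remaining event, $U=F^{j,U_j}$ shows that (8) holds for every school, with $Y=\widehat D_j(U)$ and $\mu=qD_j(U)$.

**Feasibility and dominance.** We show that $D_j(U)<C_j$. This is immediate if $U_j=0$. Otherwise (2), applied to the sample, gives
$$0\le Y<1+\tau_j+L\le qC_j-s_j .$$
In particular, $qC_j>2L$. The function $z-\sqrt{2zL}$ increases for $z\ge L/2$. If $\mu\ge qC_j$, then (8) would give $Y\ge qC_j-s_j$, a contradiction.

Thus $D_j(U)<C_j$ for all $j$. Lemma 6(ii) gives $U\le u^\circ$, and Lemma 6(i) gives dominance.

**Empty seats.** If $U_j<J$, then (2) gives $Y\ge qC_j-s_j-3L$. Since $\mu<qC_j$, (8) gives $Y\le\mu+s_j+L$. Hence
$$D_j(U)\ge C_j-\frac{2s_j+4L}q\ge C_j-6\sqrt{C_jL/\varepsilon}-16L/\varepsilon .$$
If $C_j\ge64L/(\alpha^2\varepsilon)$, the loss is at most $(3\alpha/4+\alpha^2/4)C_j\le\alpha C_j$. ∎

## C Lower-Bound Proofs

Both parts of Theorem 8 use a packing argument (Hardt and Talwar, 2010). Suppose $K$ disjoint events are all failures on a base market. Suppose also that each has probability at least $1-\rho$ on some market that differs from the base in $R$ records. One of the events has base probability at most $\rho/K$. Applying privacy $R$ times, and using $\sum_{l<R}e^{l\varepsilon}\le e^{R\varepsilon}/\varepsilon$, gives
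$$1-\rho\le e^{R\varepsilon}\left(\rho/K+\delta/\varepsilon\right).\tag{9}$$

*Proof of (i).* Let $R=\Delta+1$. In the base market, the first $R$ students have empty records. Each school has $C$ later students, its *witnesses*, who accept only that school. All other records are empty. In market $X_j$, the first $R$ students instead accept only school $j$.

Let $S_j$ be the event that $j$ is the only school with fewer than $C-\Delta$ of its witnesses. These events are disjoint. They concern only witnesses, whose records never change, so joint privacy applies to them.

A $\Delta$-stable matching for the base market gives every school at least $C-\Delta$ witnesses, so each $S_j$ is a failure there. In $X_j$, the same bound holds at schools other than $j$. School $j$ can admit a witness only if it admits all of the first $R$ students, so it has at most $C-R$ witnesses. Success on $X_j$ therefore implies $S_j$. Apply (9) with $K=m$. ∎

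*Proof of (ii).* In the base market all records are empty. Since $\Delta<C$, success requires $u=(n,\dots,n)$. Form $\lfloor n/(C+1)\rfloor$ disjoint blocks of $C+1$ consecutive students. In market $X_{j,b}$, the students of block $b$ accept only school $j$, and all other records are empty.

Success on $X_{j,b}$ requires $u_j$ to admit at least one member of the block but not all of them. It also requires every other cutoff to equal $n$. These events are disjoint, and each is a failure on the base market. Apply (9) with $R=C+1$, $K=m\lfloor n/(C+1)\rfloor$, and $\delta=0$. ∎

## D Proof for Many-to-Many Markets

Let $D$ be the loads without student $i$, and let $g_k(u)\in\{0,1\}$ indicate that she takes an offer of school $k$ at $u$. Both $D$ and $g$ satisfy (1), and $\sum_kg_k(u)\le r$. For $0\le w\le1$, run Algorithm 1 with loads $f=D+wg$ and the thresholds (3). Let $P_w$ be the law of its output $U$.

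### D.1 The derivative of the output law

For a cell $c=(k,t)$, let $V^c$ and $W^c$ be the outputs when $\theta_c$ is replaced by $-\infty$ and $+\infty$, respectively. Whether school $k$ reaches position $t$ does not depend on $\theta_c$. If it does, postpone its test there until all other schools rest. The vector at that moment is $V^c$. Thus, on the event $\mathcal R_c$ that $c$ is reached,
$$V^c_k=t,\qquad U=\begin{cases}V^c,&\theta_c\le f_k(V^c),\\ W^c,&\text{otherwise.}\end{cases}\tag{10}$$
Put $\lambda_c=\lambda_k(f_k(V^c))$ and
$$H=\sum_{c=(k,t):\ t<U_k}g_k(V^c)\,\lambda_c .$$

**Lemma 10.** *For every set $S$, the function $P_w(S)$ is continuous on $[0,1]$, and on $(0,1)$ it satisfies*
$$-a\,\mathbb E[\mathbf 1_S(U)H]\le\frac{d}{dw}P_w(S)\le ar\,P_w(S).$$

*Proof.* This is a Margulis–Russo calculation. Give each cell $c$ its own weight $w_c$, used in the tests of that cell. The output depends on $\theta_c$ only through its position among the points $z$ and $z+w_c$, for $z=0,\dots,n$. Hence $P_w(S)$ is a fixed polynomial in finitely many interval probabilities, each smooth in the weights. Its derivative in $w$ is the sum of its partial derivatives at $w_c=w$.

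Fix all thresholds except $\theta_c$. The event $\mathcal R_c$ and the vectors $V^c,W^c$ do not depend on $w_c$. Outside $\mathcal R_c$, neither does the output. On $\mathcal R_c$, (10) shows that the conditional probability of $S$ is
$$(1-e^{-\lambda_c})\mathbf 1_S(V^c)+e^{-\lambda_c}\mathbf 1_S(W^c).$$
Since $\partial\lambda_c/\partial w_c=a\,g_k(V^c)\lambda_c$,
$$\frac d{dw}P_w(S)=a\sum_{c=(k,t)}\mathbb E\Big[\mathbf 1_{\mathcal R_c}\,g_k(V^c)\,\lambda_ce^{-\lambda_c}\big(\mathbf 1_S(V^c)-\mathbf 1_S(W^c)\big)\Big].$$

The factor $e^{-\lambda_c}$ is the conditional probability that $U_k>t$, in which case $U=W^c$. The negative terms therefore sum to $-a\,\mathbb E[\mathbf 1_S(U)H]$.

For the positive terms, use $\lambda e^{-\lambda}\le1-e^{-\lambda}$. The right side is the conditional probability that $U_k=t$, in which case $U=V^c$. These terms sum to at most $a\,\mathbb E[\mathbf 1_S(U)\sum_kg_k(U)]\le arP_w(S)$. ∎

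### D.2 Counting possible stops

**Lemma 11.** *For every $w$ and every integer $\ell\ge1$, we have $\mathbb EH^\ell\le\ell!\,r^\ell$. Consequently $\mathbb Ee^{H/(2r)}\le2$.*

*Proof.* Let $\eta$ be a Poisson process on pairs $(c,x)$, where $c=(k,t)$ is a cell and $x\in\mathbb R$. Its intensity $\nu$ gives $\{c\}\times(-\infty,x]$ the mass $\lambda_k(x)$. By (4), we may take $\theta_c$ to be the lowest point in cell $c$. Write $U(\xi)$ and $V^c(\xi)$ for the outputs under a point configuration $\xi$.

Say that a point $(c,x)$, with $c=(k,t)$, *blocks* $\xi$ if
$$t<U_k(\xi),\qquad x\le f_k(V^c(\xi)),\qquad g_k(V^c(\xi))=1 .$$
The set of points that block $\eta$ has $\nu$-measure $H$. The multivariate Mecke equation (Last and Penrose, 2017, Chapter 4) states that, for nonnegative measurable $\Phi$,
$$\mathbb E\sum_{\substack{y_1,\dots,y_\ell\in\eta\\ \text{distinct}}}\Phi\big(y_1,\dots,y_\ell,\eta\setminus\{y_1,\dots,y_\ell\}\big)=\int\mathbb E\,\Phi(y_1,\dots,y_\ell,\eta)\,d\nu^\ell .$$
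Let $\Phi$ indicate that all $\ell$ points block the configuration. Then $\mathbb EH^\ell$ is $\ell!$ times the expected number of $\ell$-element sets $T\subseteq\eta$ whose points all block $\eta\setminus T$. We show that there are at most $r^\ell$ such sets.

Fix such a set $T$, and put $\xi=\eta\setminus T$. Take a nonempty $T'\subseteq T$, and put $u=U(\xi\cup T')$. For each $(c,x)\in T'$, the vector $V^c(\xi)$ is resting under $\xi\cup T'$. Indeed, the point $x$ makes the school of $c$ rest, and adding points can only lower the other thresholds. By Lemma 4,
$$u\le V^c(\xi)\qquad\text{for every }(c,x)\in T'.\tag{11}$$

For any such $c=(k,t)$, this gives $u_k\le t<U_k(\xi)$. Hence $u$ is not resting under $\xi$. Some school $k'$ therefore rests at $u$ under $\xi\cup T'$ but not under $\xi$. The lowest point of $\xi\cup T'$ in the cell $c'=(k',u_{k'})$ must belong to $T'$.

By (11), $u\le V^{c'}(\xi)$, and the two vectors agree in coordinate $k'$. Property (1) for $g$ gives
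$$g_{k'}(u)\ge g_{k'}(V^{c'}(\xi))=1 .$$

Starting from $\eta$, we can therefore remove exactly the points of $T$ in $\ell$ steps. At each step, compute the current output $u$, choose a school $k'$ with $g_{k'}(u)=1$, and delete the lowest point of cell $(k',u_{k'})$. Each step has at most $r$ choices, so there are at most $r^\ell$ sets $T$.

Finally, $\mathbb Ee^{H/(2r)}\le\sum_{\ell\ge0}2^{-\ell}=2$. ∎

### D.3 From the derivative to privacy

*Proof of Theorem 9.* Use (7) with $a=\varepsilon/(3r\log(1/\beta))$, and put $\kappa=2ar\log(1/\beta)=2\varepsilon/3$. Apply the inequality $z\le\log(1/\beta)+\beta e^z$ to $z=H/(2r)$. Lemma 11 gives
$$\mathbb E[\mathbf 1_S(U)H]\le2r\big(\log(1/\beta)P_w(S)+2\beta\big).$$
By Lemma 10,
$$-\kappa P_w(S)-4ar\beta\le\frac d{dw}P_w(S)\le arP_w(S).$$
Integrating over $0\le w\le1$ yields $P_1(S)\le e^{ar}P_0(S)$ and
$$P_0(S)\le e^\kappa P_1(S)+\frac{2\beta(e^\kappa-1)}{\log(1/\beta)}\le e^\kappa P_1(S)+\beta .$$
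The last step uses $e^{2/3}<2$ and $\log(1/\beta)>2$.

Since $ar\le\varepsilon/3$, these are the two inequalities used in the proof of Theorem 3(a). Comparing two records through the empty record and then clipping the thresholds gives $(\varepsilon,\delta)$-DP as before. By (2), the output is always stable with allowance $2h$, which is the stated bound. ∎
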